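# Prescribing dual cofinalities in NIP theories: a direct construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem on models of an NIP theory in which perpendicular indiscernible sequences have prescribed dual cofinalities. The proof uses no shrinking of indiscernibles, no non-splitting constructions and no cardinal arithmetic. The original statement needs two provisos on cofinalities, and we show by examples that both are necessary.

## Annotated Content

**§1 Averages and dual cofinality**

[Averages of perpendicular sequences can be realized in either order. The dual cofinality of a nonstable sequence can be read off a suitable chain.]

**§2 Towers**

[We fix realizations of averages over the levels of a chain. We then show how to enlarge the levels without disturbing these realizations.]

**§3 Building the model**

[The theorem follows by taking a chain of towers.]

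**§4 Concluding remarks**

[Counterexamples to the statement without the provisos.]

## §1 Averages and dual cofinality

The paper [Sh715] leads up to its Claim 5.5. Given pairwise perpendicular nonstable indiscernible sequences, that claim provides a $\kappa_1$-saturated model in which each of them has dual cofinality $\theta_1$. In the same model, every nonstable sequence of cardinality $<\kappa_2$ which is perpendicular to all of them has dual cofinality $\theta_2$. Our references are to the arXiv text of September 2000; we have not compared it with the journal version.

The proof there rests on shrinking of indiscernibles, on $\mathbf F^{sp}_\kappa$-constructions, and on a theory of sequences perpendicular to a cut. It treats special cardinals first, and reaches the others by an absoluteness argument and two chains of submodels. Perpendicularity is studied further in [Sh783, §2] and [FiSh], but we know of no other proof of the claim.

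Here we write the model as an increasing union in two ways, one of cofinality $\theta_1$ and one of cofinality $\theta_2$. Each union determines the dual cofinalities for one of the two families. The construction is the same for all cardinals, and the given sequences need not be pairwise perpendicular.

Read literally, Claim 5.5 is false in two situations:

- when one of the given sequences has cofinality $>\theta_1$;
- when $\theta_1<\kappa_2$, for perpendicular sequences of cofinality exactly $\theta_1$.

Counterexamples are in §4. Theorem 3.1 proves everything else that the claim asserts.

This section contains the two facts about averages that we need. Neither is new in substance. Claim 1.3 is the exchange of limits from [Sh715, §4]. Claim 1.4 is close to [Sh715, 5.2], and to the familiar fact that an invariant type which commutes with itself has totally indiscernible Morley sequences (see [Si, Ch. 2]). We prove both.

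**1.1 Context.** $T$ is a complete NIP theory with monster model $\mathfrak C$. Sets and sequences are small, letters $a,b,c,d,e$ denote finite tuples, and juxtaposition denotes union. We use NIP only in the following standard form [Si, §2.1].

$(*)$ Along an indiscernible sequence, the truth value of a formula with parameters alternates only finitely many times.

**1.2 Definition** (following [Sh715]). Let $\mathbf a=\langle a_s:s\in I\rangle$ be an indiscernible sequence which is *endless*, meaning that $I$ is nonempty and has no last element. The cardinality and cofinality of $\mathbf a$ are those of $I$. We write $\forall^*s$ for "for all large enough $s$".

1) $\operatorname{Av}(B,\mathbf a)$ is the set of formulas $\varphi(x)$ over $B$ such that $\forall^*s\ \varphi(a_s)$. By $(*)$ it is a complete type over $B$.

2) $\mathbf a$ is *nonstable* if it is not an indiscernible set.

3) For $\mathbf a\subseteq M$, $\operatorname{dual\text{-}cf}(\mathbf a,M)$ is the least cardinality of a set $B\subseteq M$ such that $M$ omits $\operatorname{Av}(B,\mathbf a)$.

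4) Let $\mathbf b$ be another endless indiscernible sequence. Choose $c_0,d_0,c_1,d_1,\dots$ in this order, with each $c_n$ realizing the average of $\mathbf a$, and each $d_n$ that of $\mathbf b$, over $\mathbf{ab}$ and all earlier terms. We call $\mathbf a,\mathbf b$ *perpendicular* if each of $\langle c_n:n<\omega\rangle$ and $\langle d_n:n<\omega\rangle$ is indiscernible over the other.

Averages do not change when we pass to a cofinal subsequence. They are also *invariant*: if an automorphism $\sigma$ fixes $\mathbf a$ pointwise and $c\models\operatorname{Av}(B,\mathbf a)$, then $\sigma c\models\operatorname{Av}(\sigma B,\mathbf a)$. Hence the choices in (4) do not matter, and deleting $c_0$ shows that perpendicularity is symmetric.

**1.3 Claim.** *Assume*

*(a) $\mathbf a,\mathbf b$ are perpendicular;*

*(b) $B$ includes $\mathbf a$ and a cofinal subsequence of $\mathbf b$;*

*(c) $c\models\operatorname{Av}(B,\mathbf a)$ and $d\models\operatorname{Av}(Bc,\mathbf b)$.*

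*Then $c\models\operatorname{Av}(Bd,\mathbf a)$.*

*Proof.* Fix $\varphi(x,y)$ over $B$, and let $t$ range over the indices of the subsequence in (b). Let $v_1,v_2$ be the truth values of
$$\forall^*t\,\forall^*s\ \varphi(a_s,b_t)\qquad\text{and}\qquad\forall^*s\,\forall^*t\ \varphi(a_s,b_t)$$
respectively. By the definition of averages, $\varphi(c,d)$ has value $v_1$, while the statement "$\varphi(x,d)\in\operatorname{Av}(Bd,\mathbf a)$" has value $v_2$. So it suffices to show $v_1=v_2$.

Choose $c_0,d_0,c_1,d_1,\dots$ as in 1.2(4), but over $B\mathbf{ab}$. By the same computation, $\varphi(c_m,d_n)$ has value $v_1$ for $m\le n$ and value $v_2$ for $m>n$. Let $\epsilon(n)\in\{0,1\}$ be the parity of $n$. By (a), the $c_n$ and the $d_n$ are mutually indiscernible, so the sequence of pairs
$$\langle (c_{2n+1},\,d_{2n+\epsilon(n)}):n<\omega\rangle$$
is indiscernible. Along it $\varphi$ takes the values $v_2,v_1,v_2,v_1,\dots$. By $(*)$, $v_1=v_2$. $\square_{1.3}$

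**1.4 Claim.** *Assume*

*(a) $\mathbf a$ is a nonstable endless indiscernible sequence;*

*(b) $M$ is the union of an increasing chain of sets $\langle M_i:i<\delta\rangle$, where $\delta$ is a limit ordinal of cofinality $\theta$ and $\mathbf a\subseteq M_0$;*

*(c) each $\operatorname{Av}(M_i,\mathbf a)$ is realized in $M$.*

*Then $\theta\le\operatorname{dual\text{-}cf}(\mathbf a,M)\le\theta+\operatorname{cf}(\mathbf a)$.*

*Proof.* A subset of $M$ of cardinality $<\theta$ lies in some $M_i$. This gives the lower bound.

For the upper bound, pass to a cofinal subsequence so that $|\mathbf a|=\operatorname{cf}(\mathbf a)$. Pass to a cofinal subchain so that $\delta=\theta$ and some $c_i$ from $M_{i+1}$ realizes $\operatorname{Av}(M_i,\mathbf a)$ for each $i$. We shall use:

$\oplus$ If $\mathbf a^\frown\mathbf e$ is indiscernible and $c\models\operatorname{Av}(\mathbf{ae},\mathbf a)$, then $\mathbf a^\frown\langle c\rangle^\frown\mathbf e$ is indiscernible.

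[Why? A formula true of an increasing tuple containing $c$ stays true when $c$ is replaced by $a_s$ for large $s$. The result is an increasing tuple from $\mathbf a^\frown\mathbf e$.]

Let $B=\mathbf a\cup\bigcup_{i<\theta}c_i$, and suppose that some $d$ from $M$ realizes $\operatorname{Av}(B,\mathbf a)$. Given $n<\omega$, put $\mathbf e=\langle c_{n-1},\dots,c_0\rangle$. By $\oplus$, the sequence $\mathbf a^\frown\mathbf e$ is indiscernible.

Choose $i\ge n$ with $d\subseteq M_i$. Each of $c_i,d$ realizes the average of $\mathbf a$ over $\mathbf{ae}$ together with the other. Applying $\oplus$ twice, in either order, shows that both
$$\mathbf a^\frown\langle c_i,d\rangle^\frown\mathbf e\qquad\text{and}\qquad\mathbf a^\frown\langle d,c_i\rangle^\frown\mathbf e$$
are indiscernible. As $n$ was arbitrary, exchanging any two adjacent entries of an increasing tuple from $\mathbf a$ preserves its type. Adjacent transpositions generate all permutations, so $\mathbf a$ is an indiscernible set, contradicting (a). Thus $M$ omits $\operatorname{Av}(B,\mathbf a)$. $\square_{1.4}$

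## §2 Towers

In view of 1.4, we want to enlarge a set while keeping a chain as in that claim. In [Sh715] the corresponding step uses NIP to find types that do not split over small sets. We instead build the type of the new element one level at a time, which needs only the invariance of averages. A similar level-by-level extension, with an automorphism at each step, appears in the work of Kaplan, Shelah and Simon on exact saturation of simple theories [KSS, §3].

**2.1 Hypothesis.** $A$ is a set, $\delta$ is a limit ordinal, and $\mathbf a_i\subseteq A$ is an endless indiscernible sequence for each $i<\delta$. We fix once and for all tuples
$$c_i\models\operatorname{Av}\Bigl(A\cup\bigcup_{l<i}c_l,\ \mathbf a_i\Bigr)\qquad(i<\delta).$$

**2.2 Definition.** A *tower* is an increasing sequence of sets $\bar X=\langle X_i:i<\delta\rangle$, called its *levels*, such that for every $i<\delta$,
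$$A\cup\bigcup_{l<i}c_l\subseteq X_i\qquad\text{and}\qquad c_i\models\operatorname{Av}(X_i,\mathbf a_i).$$
We write $X=\bigcup_iX_i$. Towers are ordered by levelwise inclusion.

The sets $A\cup\bigcup_{l<i}c_l$ form a tower, and the levelwise union of a chain of towers is a tower. Moreover, if
$$c_i\models\operatorname{Av}(X_ie,\mathbf a_i)\quad\text{whenever }k\le i<\delta,\tag{$\boxtimes$}$$
then adding $e$ to all levels from $k$ on gives a tower. In that case we say that $e$ *can be added* to $\bar X$.

**2.3 Claim.** *If $\bar X$ is a tower, then every type over a subset of a level $X_k$ has a realization which can be added to $\bar X$.*

*Proof.* We choose an increasing sequence of complete types $r_i$ over $X_i$, for $k\le i<\delta$. Let $r_k$ extend the given type. At a limit $i$, let $r_i$ extend the union of the earlier types.

Given $r_i$, take $e'\models r_i$ and $c'\models\operatorname{Av}(X_ie',\mathbf a_i)$. As $c'$ and $c_i$ have the same type over $X_i$, some automorphism $\sigma$ over $X_i$ sends $c'$ to $c_i$. By invariance,
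$$c_i\models\operatorname{Av}(X_i\,\sigma(e'),\mathbf a_i).$$
Put $r_{i+1}=\operatorname{tp}(\sigma(e')/X_{i+1})$, which extends $r_i$.

Finally, let $e$ realize $\bigcup_ir_i$. Since $X_ic_i\subseteq X_{i+1}$, the tuple $e$ has the same type over $X_ic_i$ as the tuple $\sigma(e')$ of step $i$. By invariance again, $(\boxtimes)$ holds. $\square_{2.3}$

**2.4 Claim.** *Assume*

*(a) $\bar X$ is a tower;*

*(b) $\mathbf b$ is an endless indiscernible sequence perpendicular to every $\mathbf a_i$;*

*(c) some level $X_k$ includes a cofinal subsequence of $\mathbf b$.*

*Then every realization $e$ of $\operatorname{Av}(X,\mathbf b)$ can be added to $\bar X$.*

*Proof.* For $i\ge k$ we have $c_i\models\operatorname{Av}(X_i,\mathbf a_i)$ and $e\models\operatorname{Av}(X_ic_i,\mathbf b)$. So 1.3, with $B=X_i$, gives $(\boxtimes)$. $\square_{2.4}$

## §3 Building the model

We now apply 2.3 and 2.4 in $\theta_2$ rounds. The levels of the final tower give one chain for 1.4, and the rounds give the other.

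**3.1 Theorem.** *Assume*

*(a) $\theta_1,\theta_2$ are infinite regular cardinals, $\aleph_0\le\kappa_1\le\theta_1$ and $\kappa_1\le\kappa_2\le\theta_2$;*

*(b) $\mathbf a^\zeta\subseteq A$ is a nonstable endless indiscernible sequence for each $\zeta<\zeta^*$.*

*Then there is a model $M$ such that*

*$(\alpha)$ $A\subseteq M$;*

*$(\beta)$ $\theta_1\le\operatorname{dual\text{-}cf}(\mathbf a^\zeta,M)\le\theta_1+\operatorname{cf}(\mathbf a^\zeta)$ for every $\zeta<\zeta^*$, so the dual cofinality is $\theta_1$ whenever $\operatorname{cf}(\mathbf a^\zeta)\le\theta_1$;*

*$(\gamma)$ $\operatorname{dual\text{-}cf}(\mathbf b,M)=\theta_2$ for every nonstable endless indiscernible $\mathbf b\subseteq M$ which is perpendicular to every $\mathbf a^\zeta$, has cardinality $<\kappa_2$, and has cofinality $\ne\theta_1$;*

*$(\delta)$ $M$ is $\kappa_1$-saturated.*

*The condition $\operatorname{cf}(\mathbf b)\ne\theta_1$ in $(\gamma)$ is automatic when $\kappa_2\le\theta_1$.*

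*Proof.* Let $\delta$ be the ordinal product $\zeta^*\cdot\theta_1$, and put $\mathbf a_{\zeta^*\cdot\xi+\zeta}=\mathbf a^\zeta$ for $\xi<\theta_1$ and $\zeta<\zeta^*$. Then $\operatorname{cf}(\delta)=\theta_1$, and each $\mathbf a^\zeta$ is listed cofinally often. Fix the $c_i$ as in 2.1. (If $\zeta^*=0$, take $\delta=\theta_1$ and omit the $c_i$; then any tuple can be added to a tower.)

We choose an increasing sequence of towers $\bar X^j$ for $j\le\theta_2$. Start with the tower $\langle A\cup\bigcup_{l<i}c_l:i<\delta\rangle$, and take unions at limits. Given $\bar X^j$, make a well-ordered list of the following types:

(i) all complete types over subsets of $X^j$ of cardinality $<\kappa_1$;

(ii) all types $\operatorname{Av}(X^j,\mathbf b)$, where $\mathbf b\subseteq X^j$ is an endless indiscernible sequence of cardinality $<\kappa_2$ which is perpendicular to every $\mathbf a^\zeta$ and has a cofinal subsequence inside one level of $\bar X^j$.

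Go through the list, adding a realization of each type to the current tower and taking unions at limit steps. For (i) this is possible by 2.3, since a set of cardinality $<\kappa_1\le\operatorname{cf}(\delta)$ lies in one level. For (ii), apply 2.4 to the current tower. Let $\bar X^{j+1}$ be the result.

Put $M_i=X_i^{\theta_2}$ and
$$M=\bigcup_{i<\delta}M_i=\bigcup_{j<\theta_2}X^j.$$
As $\theta_2$ is regular, every subset of $M$ of cardinality $<\theta_2$ lies in some $X^j$ with $j<\theta_2$.

*Clauses $(\alpha)$ and $(\delta)$.* Clearly $A\subseteq M$. By (i), every type over a subset of $M$ of cardinality $<\kappa_1$ is realized in $M$. So $M\prec\mathfrak C$ by the Tarski–Vaught test, and $M$ is $\kappa_1$-saturated.

*Clause $(\beta)$.* Given $i<\delta$, choose $l\ge i$ with $\mathbf a_l=\mathbf a^\zeta$. Since $\langle M_i:i<\delta\rangle$ is a tower, $c_l\subseteq M$ realizes $\operatorname{Av}(M_i,\mathbf a^\zeta)$. Apply 1.4 to this chain.

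*Clause $(\gamma)$.* Choose $j_0<\theta_2$ with $\mathbf b\subseteq X^{j_0}$. Take a cofinal subsequence of $\mathbf b$ of order type $\mu=\operatorname{cf}(\mathbf b)$. The set $X^{j_0}$ is the union of $\theta_1$ of its levels. If $\mu<\theta_1$, the whole subsequence lies in one level. If $\mu>\theta_1$, then by regularity $\mu$ of its terms lie in one level, and these terms are cofinal.

In either case $\mathbf b$ occurs in (ii) at every round $j\ge j_0$, so $\operatorname{Av}(X^j,\mathbf b)$ is realized in $M$. Apply 1.4 to $\langle X^j:j_0\le j<\theta_2\rangle$, noting that $\operatorname{cf}(\mathbf b)<\theta_2$. $\square_{3.1}$

**3.2 Remark.** 1) The hypotheses on a cardinal $\lambda$ in [Sh715, 5.5] were not needed, but such a cardinal bounds the size of $M$. Suppose
$$\lambda=\lambda^{<\kappa_2}\ge|A|+|\zeta^*|+\theta_1+\theta_2+2^{|T|}.$$
By induction on $j$, each $X^j$ and each list has cardinality $\le\lambda$. Hence $\|M\|\le\lambda$.

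2) For $\mathbf b\subseteq A$, clause $(\gamma)$ holds without the condition $\operatorname{cf}(\mathbf b)\ne\theta_1$, because $\mathbf b$ already lies in one level.

## §4 Concluding remarks

Claim 5.5 of [Sh715] asserts the equality in $(\beta)$ without assuming $\operatorname{cf}(\mathbf a^\zeta)\le\theta_1$, and asserts $(\gamma)$ without assuming $\operatorname{cf}(\mathbf b)\ne\theta_1$. We show that neither proviso can be dropped, whichever model is chosen. In both examples $\zeta^*=1$, so pairwise perpendicularity holds trivially. The examples are not used in the proof of 3.1.

**4.1 Example.** Let $T=\operatorname{Th}(\mathbb Q,<)$, and let $\mathbf a$ be an increasing sequence of cofinality $>\theta_1$. If $|B|\le\theta_1$, then $a_s$ realizes $\operatorname{Av}(B,\mathbf a)$ for all large $s$. So $\operatorname{dual\text{-}cf}(\mathbf a,M)>\theta_1$ in every model $M\supseteq\mathbf a$.

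This defect can also be repaired in the definition. If we write $\operatorname{Av}(B\cup\mathbf a,\mathbf a)$ for $\operatorname{Av}(B,\mathbf a)$ in 1.2(3), the proof of 1.4 gives the value $\theta$ exactly. Then 3.1 gives equality in $(\beta)$ for all $\zeta$.

**4.2 Example.** Whenever $\theta_1<\kappa_2$, the statement fails if $(\gamma)$ is required for sequences of cofinality $\theta_1$.

*Case 1: $\theta_1>\aleph_0$.* Let $T=\operatorname{Th}(\mathbb Q,<)$ and let $\mathbf a$ be an increasing $\omega$-sequence. Suppose that $M\supseteq\mathbf a$ and $\operatorname{dual\text{-}cf}(\mathbf a,M)=\theta_1$. Let $U$ be the set of elements of $M$ above all of $\mathbf a$.

If $M$ omits $\operatorname{Av}(B,\mathbf a)$, then $B\cap U$ is coinitial in $U$. Conversely, if $V$ is coinitial in $U$, then $M$ omits $\operatorname{Av}(\mathbf aV,\mathbf a)$. So $U$ has coinitiality $\theta_1$.

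Let $\mathbf b$ be a decreasing coinitial sequence in $U$ of length $\theta_1$. It is indiscernible, nonstable, and of cardinality $<\kappa_2$. It is perpendicular to $\mathbf a$, since the elements chosen in 1.2(4) satisfy
$$\mathbf a<\dots<c_1<c_0<d_0<d_1<\dots<\mathbf b.$$
But $M$ omits $\operatorname{Av}(\mathbf{ab},\mathbf b)$. Hence $\operatorname{dual\text{-}cf}(\mathbf b,M)\le\theta_1<\theta_2$.

*Case 2: $\theta_1=\aleph_0$.* We must now prevent $U$ from being empty or having a least element. Add to $(\mathbb Q,<)$ a sort for $\mathbb Q^\omega$, with the coordinate maps $g_n$. The reduct to $<,g_0,\dots,g_{n-1}$ is elementarily equivalent to the one with $\mathbb Q^{n+1}$ in place of $\mathbb Q^\omega$. It is therefore NIP, and it eliminates quantifiers by back-and-forth. So the full theory has both properties.

Take $w$ such that $\mathbf a=\langle g_n(w):n<\omega\rangle$ is increasing, and let $A=\mathbf aw$. Suppose that $M\supseteq A$ is $\aleph_0$-saturated and $\operatorname{dual\text{-}cf}(\mathbf a,M)=\aleph_0$. Saturation over $w$, and over $wu$ for $u\in U$, shows that $U$ is nonempty and has no least element. The argument of Case 1, with $B$ closed under the maps $g_n$, gives a countable coinitial subset of $U$. We then choose $\mathbf b$ and finish as before.
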